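# A short proof of Feng's large deviation principle for the finite allele approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng (2007) proved that the $r$ largest frequencies in the symmetric $K$-allele model with $\theta=K\to\infty$ obey the same large deviation principle as under the Poisson–Dirichlet distribution. We deduce this from two elementary inequalities and one subtraction, using no density estimate and no general theorem on large deviations. The method extends the result to all regimes with $\theta\to\infty$ and $K\to\infty$, including the regime $\theta/K\to c>0$ that Feng expected to hold. It also gives a short proof of his second main result, on age-class sizes in a sample.

## 1. The theorem, earlier proofs, and what is new

Write $|x|=\sum_i|x_i|$, and write $x\ge p$ if $x_i\ge p_i$ for every $i$. Set

$$\Delta_r=\{x\in[0,1]^r:|x|\le1\},\qquad \nabla_r=\{x\in\Delta_r:x_1\ge\dots\ge x_r\},$$

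$$\ell(s)=\log\frac1{1-s}\quad(0\le s<1),\qquad \ell(1)=\infty .$$

A sequence of random elements $Z$ satisfies the *large deviation principle* (LDP) with speed $\gamma\to\infty$ and lower semicontinuous rate function $I$ if

$$\limsup\frac1\gamma\log\Pr(Z\in F)\le-\inf_FI,\qquad \liminf\frac1\gamma\log\Pr(Z\in G)\ge-\inf_GI$$

for all closed $F$ and open $G$. We suppress the index of the sequence. All our state spaces are compact, so all rate functions are good.

The main theorem of Feng [7] on the finite allele approximation is the following.

**Theorem 1** ([7, Theorem 2.6]). *Fix $r\ge1$. Let $P=(P_1,\dots,P_r)$ be the $r$ largest coordinates, in decreasing order, of a Dirichlet$(\theta/K,\dots,\theta/K)$ vector with $K$ coordinates. As $\theta=K\to\infty$, $P$ satisfies the LDP on $\nabla_r$ with speed $\theta$ and rate function $\ell(|p|)$.*

### Earlier results and proofs

Dawson and Feng [3, Theorems 4.3 and 4.4] obtained this rate function for the Poisson–Dirichlet distribution $PD(\theta)$. They first treat the largest weight by exponential approximation and the Gärtner–Ellis theorem, and then use Watterson's joint density.

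Feng's proof of Theorem 1 starts from the joint density of the order statistics, which involves a $(K-r-1)$-dimensional volume. He bounds that volume from both sides [7, (2.12)–(2.19)] and integrates over small balls. He then treats boundary points separately and concludes with Puhalskii's theorem on subsequential LDPs.

The simplest earlier argument I know is that of Johnston, Kabluchko and Prochno [9, Proposition 3.4]. It is written for the ranked absolute coordinates of a uniform point on a sphere. After squaring, this is the case $\theta=K/2$, and the method adapts to $\theta=K$. It conditions on finitely many unranked coordinates and shows that the maximum of the others tends to zero. It then estimates the marginal density, its normalising constant and the volumes of shrinking balls. A general criterion turns these local estimates into an LDP. Closely related results for $\ell_p$ balls are in [2].

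### What is new

Section 2 is a complete proof of Theorem 1 that needs none of the steps above. It rests on the observation that

$$x\ge p\quad\Longrightarrow\quad |x-p|=|x|-|p|. \tag{1}$$

So $P$ is close to $p$ whenever $P\ge p$ and $|P|$ is not much larger than $|p|$. The events $\{P\ge p\}$ and $\{|P|\ge s\}$ are monotone, and can be estimated without knowing which coordinates are the largest.

The later sections are not needed for Theorem 1. They apply the same idea twice more.

* Theorem 3 proves the LDP for the entire ranked and size-biased sequences whenever $\theta\to\infty$ and $K\to\infty$, with no relation between the two. It contains [7, Theorems 2.2 and 2.7] and the results of [3] and [9] just cited. It also confirms the remark after [7, Theorem 2.7] about $\theta/K\to c>0$. I know of no earlier proof for unrestricted relative growth.
* Theorem 4 reproves Feng's comparison of sample size with population size [7, Theorem 4.7 and Table 1]. One argument covers all three regimes and every $r$, without Stirling's formula.

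The other results of [7], on fixed-$K$ rate functions, sampling probabilities and the number of alleles, are not discussed here.

Several ingredients are classical. The joint tail formula for uniform spacings used below is usually attributed to de Finetti; see [6, Chapter I]. In one dimension, it is standard to obtain an LDP by subtracting tail probabilities; see, for example, [8, Lemma 4.4]. The independent trials in Section 5 are those of the Feller coupling [1]. What we need of these three ideas is proved below.

## 2. Proof of Theorem 1

Let $K>r$. Since $\theta=K$, the Dirichlet vector $\xi$ is uniform on the simplex $\Sigma=\{x\in[0,1]^K:|x|=1\}$. Its partial sums are therefore uniform on $\{0\le u_1\le\dots\le u_{K-1}\le1\}$. Thus we may take them to be $K-1$ independent uniform points of $[0,1]$, listed in increasing order.

We claim that, for all $p\in\nabla_r$ and $s\in[0,1]$,

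$$\Pr(P\ge p)\ge(1-|p|)^{K-1}, \tag{2}$$

$$\Pr(|P|\ge s)\le K^{2r}(1-s)^{K-r}. \tag{3}$$

*Proof of (2).* Pad $p$ with zeros. The set $\{x\in\Sigma:x\ge p\}$ is the scaled copy $p+(1-|p|)\Sigma$ of $\Sigma$, so it has probability $(1-|p|)^{K-1}$. If $\xi\ge p$, then $\xi_1,\dots,\xi_i$ are all at least $p_i$, and hence $P_i\ge p_i$.

*Proof of (3).* If $\xi_1+\dots+\xi_r\ge s$, then some $K-r$ of the $K-1$ uniform points lie in $[s,1]$. This has probability at most $\binom{K-1}{r-1}(1-s)^{K-r}$. By symmetry the same bound holds for each of the $\binom Kr$ sums of $r$ coordinates, and $|P|$ is one of these sums.

*Upper bound.* For a nonempty closed set $F$, apply (3) with $s=\inf_{x\in F}|x|$:

$$\limsup\frac1K\log\Pr(P\in F)\le-\ell(s)=-\inf_{x\in F}\ell(|x|).$$

*Lower bound.* Let $G$ be open and $p\in G$. We may assume $|p|<1$, since otherwise the rate at $p$ is infinite. Choose $0<\delta<1-|p|$ so that $G$ contains every $x\in\nabla_r$ with $|x-p|<\delta$. By (1), (2) and (3),

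$$\begin{aligned}\Pr(P\in G)&\ge\Pr(P\ge p)-\Pr(|P|\ge|p|+\delta)\\&\ge(1-|p|)^{K-1}-K^{2r}(1-|p|-\delta)^{K-r}.\end{aligned}$$

The second term is exponentially smaller than the first. Hence $\liminf K^{-1}\log\Pr(P\in G)\ge-\ell(|p|)$. ∎

## 3. The argument as a criterion

**Lemma 2.** *Let $E$ be $\Delta_r$ or $\nabla_r$, and let $f:[0,1]\to[0,\infty]$ be continuous and strictly increasing, with $f(0)=0$. Suppose that $\gamma\to\infty$ and that the $E$-valued random vectors $Z$ satisfy*

$$\liminf\frac1\gamma\log\Pr(Z\ge p)\ge-f(|p|)\qquad(p\in E,\ |p|<1), \tag{L}$$

$$\limsup\frac1\gamma\log\Pr(|Z|\ge s)\le-f(s)\qquad(0<s<1). \tag{U}$$

*Then $Z$ satisfies the LDP on $E$ with speed $\gamma$ and rate function $f(|x|)$.*

*Proof.* Condition (U) is trivial at $s=0$, and extends to $s=1$ by letting $s\uparrow1$. Taking $s=\inf_F|x|$ gives the upper bound for a nonempty closed set $F$.

Let $G$ be open and let $p\in G$ with $|p|<1$. For small $\delta>0$, (1) gives

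$$\Pr(Z\in G)\ge\Pr(Z\ge p)-\Pr(|Z|\ge|p|+\delta).$$

Since $f(|p|+\delta)>f(|p|)$, the second term is negligible compared with the first. So $\liminf\gamma^{-1}\log\Pr(Z\in G)\ge-f(|p|)$. If $p\in G$ has $|p|=1$, apply this to $\lambda p$ and let $\lambda\uparrow1$. ∎

## 4. Arbitrary growth of $\theta$ and $K$

Let $\theta>0$ and $K\in\{2,3,\dots\}\cup\{\infty\}$. Put $\alpha=\theta/K$, with $\alpha=0$ if $K=\infty$. For finite $K$, let $\mathbf P$ be the decreasing rearrangement of a Dirichlet$(\alpha,\dots,\alpha)$ vector with $K$ coordinates. For $K=\infty$, let $\mathbf P$ have law $PD(\theta)$.

Let $\mathbf Y$ be the *size-biased permutation* of $\mathbf P$. That is, given $\mathbf P$, draw the indices without replacement, with probabilities proportional to their weights, and list the weights in the order drawn. Finite sequences are padded with zeros.

We use the classical stick-breaking description of this law [10, Chapter 3], which is also how it is introduced in [7, (1.1) and (2.11)]. For $1\le i<K$,

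$$Y_i=V_i\prod_{j<i}(1-V_j),\qquad V_i\sim\mathrm{Beta}(1+\alpha,\ \theta-i\alpha)\ \text{ independent}. \tag{4}$$

Define $\Delta_\infty$ and $\nabla_\infty$ like $\Delta_r$ and $\nabla_r$, and give them the product topology. Both are compact. Write $x^{(r)}=(x_1,\dots,x_r)$.

**Theorem 3.** *Let $\theta\to\infty$ and $K\to\infty$ in any manner, the value $K=\infty$ being allowed. Then $\mathbf P$ and $\mathbf Y$ satisfy the LDP on $\nabla_\infty$ and $\Delta_\infty$ respectively, with speed $\theta$ and rate function $\ell(|x|)$. For each fixed $r$, the same holds for $P^{(r)}$ on $\nabla_r$ and $Y^{(r)}$ on $\Delta_r$.*

The condition $K\to\infty$ is necessary. Indeed $P_1\ge1/K$, so the lower bound at the origin fails along any subsequence on which $K$ is bounded.

*Proof.* Fix $r$ and assume $K>r$. We verify (L) and (U) with $\gamma=\theta$ and $f=\ell$.

**Step 1: one beta variable.** Let $V=V_i$ with $i\le r$. Its parameters $(a,b)$ satisfy $a\ge1$, $a=o(\theta)$ and $b/\theta\to1$. The substitution $x=v+(1-v)u$, for which $x\ge u$, gives

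$$\Pr(V\ge v)=\frac1{B(a,b)}\int_v^1x^{a-1}(1-x)^{b-1}\,dx\ge(1-v)^b .$$

This proves (L) for $V$.

Fix $0<\lambda<1$ and let $t=\lfloor\lambda\theta\rfloor$. Eventually $t<b$, and then

$$\mathbb E(1-V)^{-t}=\frac{B(a,b-t)}{B(a,b)}=\prod_{j=1}^t\Big(1+\frac a{b-j}\Big)\le\exp\frac{at}{b-t}=e^{o(\theta)}. \tag{5}$$

Markov's inequality gives $\Pr(V\ge s)\le(1-s)^te^{o(\theta)}$. Taking logarithmic limits and then letting $\lambda\uparrow1$ proves (U). By Lemma 2, each $V_i$ satisfies the LDP with rate function $\ell$.

**Step 2: the size-biased weights.** We have $1-|Y^{(r)}|=\prod_{i\le r}(1-V_i)$. Independence, (5) and Markov's inequality give $\Pr(|Y^{(r)}|\ge s)\le(1-s)^te^{o(\theta)}$. So (U) holds for $Y^{(r)}$.

For (L), let $p\in\Delta_r$ with $|p|<1$. Choose $q$ with $|q|<1$ and $q_i>p_i$ for all $i$. Put $v_i=q_i/(1-q_1-\dots-q_{i-1})$. The continuous map in (4) sends $v$ to $q$, so $Y^{(r)}\ge p$ whenever each $V_i$ is close enough to $v_i$. By independence and Step 1,

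$$\liminf\frac1\theta\log\Pr(Y^{(r)}\ge p)\ge-\sum_{i\le r}\ell(v_i)=-\ell(|q|).$$

Letting $q\to p$ proves (L).

**Step 3: the ranked weights.** For $p\in\nabla_r$ and $0<\varepsilon<1$, we claim that

$$\begin{aligned}\Pr(P^{(r)}\ge p)&\ge\Pr(Y^{(r)}\ge p),\\ \Pr(|P^{(r)}|\ge s)&\le\varepsilon^{-r}\Pr(|Y^{(r)}|\ge s-r\varepsilon).\end{aligned} \tag{6}$$

The first inequality holds because $Y^{(r)}\ge p$ supplies $i$ weights of size at least $p_i$, for each $i\le r$.

For the second, condition on $\mathbf P$ and let $m$ be the number of $i\le r$ with $P_i\ge\varepsilon$. The first $m$ indices drawn are $1,\dots,m$ with conditional probability at least $P_1\cdots P_m\ge\varepsilon^r$, where an empty product equals $1$. On that event,

$$|Y^{(r)}|\ge P_1+\dots+P_m\ge|P^{(r)}|-r\varepsilon .$$

This proves (6). By Step 2 and (6), letting $\varepsilon\downarrow0$ after taking logarithmic limits, $P^{(r)}$ satisfies (L) and (U). Lemma 2 now gives both finite-dimensional LDPs.

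**Step 4: the whole sequence.** The function $\ell(|x|)=\sup_r\ell(|x^{(r)}|)$ is lower semicontinuous. Every neighbourhood of $x$ contains an open neighbourhood determined by the first $r$ coordinates, for some $r$. Since $\ell(|x^{(r)}|)\le\ell(|x|)$, the finite-dimensional lower bounds give the required lower bound.

Let $F$ be closed and nonempty. The upper bound is trivial if $\inf_F|x|=0$, so take $0<s<\inf_F|x|$. The open sets $\{x:|x^{(r)}|>s\}$ increase with $r$ and cover the compact set $F$, so one of them contains $F$. Apply (U) for that $r$, and then let $s\uparrow\inf_F|x|$. ∎

The inequalities (6) hold for any random discrete distribution. They are a large deviation counterpart of the transfer of weak convergence between size-biased and ranked sequences due to Donnelly and Joyce [4].

## 5. Age-class sizes in a sample

Let $X_1,X_2,\dots$ be the sizes of the allelic classes, oldest first, in a sample of size $n$ from the infinitely many alleles model with parameter $\theta$. Put $X_i=0$ if there are fewer than $i$ classes. Their law is given by the formula of Donnelly and Tavaré [5], which is also Feng's starting point [7, (4.51)]. If all $k_i\ge1$ and the partial sums $m_i=k_1+\dots+k_i$ satisfy $m_r\le n$, then

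$$\Pr(X_1=k_1,\dots,X_r=k_r)=\frac{\theta^r}{n(n-m_1)\cdots(n-m_{r-1})}\,\frac{n!}{(n-m_r)!}\,\frac{\Gamma(\theta+n-m_r)}{\Gamma(\theta+n)}. \tag{7}$$

**Theorem 4** ([7, Theorem 4.7 and Table 1]). *Fix $r$ and let $n,\theta\to\infty$. Then $Z=(X_1,\dots,X_r)/n$ satisfies the LDP on $\Delta_r$ with speed $\gamma$ and rate function $f(|x|)$, as follows.*

| Case | Limit of $\theta/n$ | $\gamma$ | $f(s)$ |
|---|---|---|---|
| B | $\infty$ | $n\log(\theta/n)$ | $s$ |
| C | $c\in(0,\infty)$ | $\theta$ | $I_c(s)$ |
| D | $0$ | $\theta$ | $\ell(s)$ |

*Here, with $0\log0=0$,*

$$I_c(s)=\frac1c\big[(1+c)\log(1+c)+(1-s)\log(1-s)-(1+c-s)\log(1+c-s)\big].$$

*Proof.* Perform independent trials $j=1,\dots,n$, where trial $j$ succeeds with probability $\theta/(\theta+n-j)$. After cancellation, (7) equals

$$\prod_{j\in\{m_1,\dots,m_r\}}\frac{\theta}{\theta+n-j}\ \prod_{\substack{1\le j\le m_r\\ j\notin\{m_1,\dots,m_r\}}}\frac{n-j}{\theta+n-j}.$$

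This holds for every $r$, so we may take the $X_i$ to be the successive waiting times for a success.

For $k<n$, let $Q_k$ be the probability that the first $k$ trials all fail. The set of successes among these trials equals a given set $S$ with probability

$$Q_k\prod_{j\in S}\frac\theta{n-j}. \tag{8}$$

**Asymptotics of $Q_k$.** We have

$$-\frac1\gamma\log Q_k=\frac1n\sum_{j=1}^kh_n(j/n),\qquad h_n(u)=\frac n\gamma\log\Big(1+\frac{\theta}{n(1-u)}\Big).$$

In Cases B, C and D respectively, $h_n(u)$ converges to

$$1,\qquad \frac1c\log\Big(1+\frac c{1-u}\Big),\qquad \frac1{1-u},$$

uniformly on compact subsets of $[0,1)$. In each case the limit is $f'(u)>0$, and $f(0)=0$. So $f$ is as in Lemma 2, and convergence of Riemann sums gives

$$\frac1\gamma\log Q_k\to-f(s)\qquad\text{whenever }k/n\to s<1. \tag{9}$$

**Proof of (L).** Let $p\in\Delta_r$ with $|p|<1$. Put $w=\lceil n/\theta\rceil=o(n)$ and $k=\sum_{i\le r}(\lfloor np_i\rfloor+w)$, so that $k/n\to|p|$. Cut the first $k$ trials into consecutive blocks of lengths

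$$\lfloor np_1\rfloor,\ w,\ \lfloor np_2\rfloor,\ w,\ \dots,\ \lfloor np_r\rfloor,\ w .$$

If each even-numbered block contains exactly one success and the other blocks contain none, then $Z\ge p$. There are $w^r$ such patterns, and by (8) each has probability at least $Q_k(\theta/n)^r$. Hence $\Pr(Z\ge p)\ge Q_k$, and (9) gives (L).

**Proof of (U).** Let $0<s<1$ and $k=\lceil ns\rceil-1$. Let $N$ count the successes among the first $k$ trials. If $|Z|\ge s$, then $N<r$. For $\theta\ge1$, Markov's inequality and (8) give

$$\Pr(|Z|\ge s)\le\theta^r\,\mathbb E\,\theta^{-N}=\theta^rQ_k\prod_{j=1}^k\Big(1+\frac1{n-j}\Big)=\theta^rQ_k\frac n{n-k}\le\frac{\theta^rQ_k}{1-s}.$$

In all three cases $\log\theta=o(\gamma)$; in Case B, write $\log\theta=\log n+\log(\theta/n)$. So (9) gives (U), and Lemma 2 completes the proof. ∎

In Feng's remaining Case A, $n$ is fixed and $\theta\to\infty$. Each success then has probability tending to $1$, and a failure at any trial $j<n$ has probability of order $1/\theta$. Thus (7) is of order $\theta^{-(k_1+\dots+k_r-r)}$. This gives [7, Theorem 4.6] and the first row of his Table 1.
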